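\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\transport}{{\operatorname{T}_{\br\bc}}}
\newcommand{\init}{\operatorname{in}}

\title[A Term Order for Transportation Polytopes]{One Term Order for
  $\mathbf{3 \times 3}$ Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

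\begin{abstract}
  Haase and Paffenholz proved that a $3\times 3$ transportation polytope
  has a regular unimodular flag triangulation, and hence a squarefree
  quadratic initial ideal, provided it is not a multiple of the Birkhoff
  polytope $B_3$.

  We give a short proof which needs neither a list of cells nor a
  computer. It uses one explicit term order, and it applies to every
  $3\times 3$ transportation polytope other than $B_3$ itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
It is a long-standing question whether the toric ideal of a smooth
lattice polytope is generated in degree two, and whether it even has a
quadratic Gr\"obner basis \cite[Conjecture~2.9]{SturmfelsEquations}.
Transportation polytopes are a natural test. Many of them are smooth,
while the Birkhoff polytope $B_3$, which is not smooth, needs a cubic
equation.

Haase and Paffenholz \cite{HP} constructed quadratic triangulations for
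all $3\times3$ transportation polytopes $\transport$ that are not
multiples of $B_3$; see also the survey \cite{HPPS}. They slice the
polytope along integer values of seven of the nine entries, list the
resulting twenty classes of cells, and examine a pulling triangulation of
each with the help of \texttt{polymake}. A separate argument shows that
the ideal is generated by quadrics whenever $\transport\ne B_3$. Ohsugi
and Hibi \cite{OHnested} found quadratic Gr\"obner bases for $kB_3$,
$k\ge2$, with squarefree initial terms if $2$ or $3$ divides $k$. Domokos
and Jo\'o \cite{DJ} obtained squarefree quadratic initial ideals for all
flow polytopes of dimension at most four except $B_3$. Their proof
classifies the compressed flow polytopes in these dimensions and
triangulates the polytopes on the list.

\subsection{Results}
In Section~\ref{sec:GB} we give a direct proof of the following
statement.

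\begin{theorem}\label{thm:GB}
  Every $3\times3$ transportation polytope $\transport\ne B_3$ has a
  toric ideal with a squarefree quadratic initial ideal.
\end{theorem}

Since a Gr\"obner basis generates its ideal, quadratic generation needs
no argument of its own.

\begin{corollary}\label{cor:generation}
  For $\transport\ne B_3$, the ideal $I_\transport$ is generated in
  degree two.
\end{corollary}

Together with their geometric form, Theorem~\ref{thm:triangulation}
below, these statements contain the main results of \cite{HP}. The case of
the proper multiples of $B_3$ is due to \cite{DJ}. What is new here is
the proof.

The idea of slicing along only some of the entries comes from \cite{HP}.
We leave a whole row uncut. Each of the other two rows then ranges over a
triangle, so every cell is described by a subgraph of $K_{3,3}$. Ohsugi
and Hibi \cite{OHbipartite} showed that the toric ideal of a bipartite
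graph has a quadratic Gr\"obner basis if every cycle of length at least
six has a chord, but their term order depends on the graph. We need one
order for all cells. It is obtained by sorting the two rows with respect
to two \emph{different} orders of the columns. Rounding and sorting are
standard devices (compare \cite[\S14]{SturmfelsGBCP}), and the sorting
rule is that of the staircase triangulation of a product of simplices.
None of the results of \cite{HP,DJ,OHnested,OHbipartite} is used in the
proof.

\subsection{Background}

\subsubsection*{Transportation Polytopes}
Fix $\br,\bc\in\Z_{>0}^3$ with the same coordinate sum $s$. The polytope
$\transport$ consists of the non-negative real $3\times3$ matrices with
row sums $\br$ and column sums $\bc$. For $\bu,\bv\in\Z^3$, we write
$[\bu,\bv]$ for the matrix with rows $\bc-\bu-\bv$, $\bu$, $\bv$, in this
order. The lattice points of $\transport$ are the matrices $[\bu,\bv]$
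where $\bu$ and $\bv$ are non-negative, have coordinate sums $r_2$ and
$r_3$, and satisfy $\bu+\bv\le\bc$. We denote unit vectors by $\be_i$ and
matrix units by $E_{ij}$.

\subsubsection*{Toric Ideals}
Let $P$ be a lattice polytope. Take a polynomial ring over a field with
one variable $x_A$ for each lattice point $A$ of $P$. Two monomials
$x_{A_1}\cdots x_{A_n}$ and $x_{B_1}\cdots x_{B_n}$ of the same degree
lie in the same \emph{fiber} if $\sum A_i=\sum B_i$. The toric ideal
$I_P$ is the linear span of the differences of monomials in a common
fiber \cite[\S4]{SturmfelsGBCP}. So, given a term order, a monomial lies
outside the initial ideal $\init(I_P)$ exactly when it is the smallest
one in its fiber.

\begin{definition}
  A monomial is \emph{pairwise minimal} if each of its divisors of degree
  two is the smallest monomial in its own fiber.
\end{definition}

The smallest monomial of any fiber is pairwise minimal. If no fiber
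contains a second pairwise minimal monomial, then every monomial in
$\init(I_P)$ has a divisor of degree two in $\init(I_P)$. That is, the
initial ideal is quadratic.

\subsubsection*{The Birkhoff Polytope}
The choice $\br=\bc=(1,1,1)$ gives $B_3$. Its ideal is generated by one
cubic, which says that the three even permutation matrices have the same
sum as the three odd ones. Thus $B_3$ has to be excluded. For any other
$\transport$ we have $s\ge4$, and after permuting the rows we may assume
\begin{equation}\label{eq:r1}
  r_1\ge2 .
\end{equation}
This is all we will use of the hypothesis $\transport\ne B_3$.

\subsubsection*{Triangulations}
A triangulation is \emph{flag} if all its minimal non-faces have size
two, and \emph{quadratic} if it is regular, unimodular and flag. We pass
from ideals to triangulations by the usual dictionary.

\begin{theorem}[{\cite[Theorem~8.3, Corollaries~8.4 and~8.9]{SturmfelsGBCP}}]
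  \label{thm:dictionary}
  Let $P\subset\R^d$ be a lattice polytope whose lattice points affinely
  generate $\operatorname{aff}(P)\cap\Z^d$. If an initial ideal of $I_P$
  is generated by squarefree monomials, then it is the Stanley--Reisner
  ideal of a regular unimodular triangulation of $P$.
\end{theorem}

The lattice condition holds for $\transport$. Indeed, the integer
matrices with zero row and column sums are generated by
$E_{11}+E_{ij}-E_{1j}-E_{i1}$ for $i,j\in\{2,3\}$. Such a generator is
the difference of the lattice points $K+E_{11}+E_{ij}$ and
$K+E_{1j}+E_{i1}$, where $K$ is any non-negative integer matrix with row
sums $\br-\be_1-\be_i$ and column sums $\bc-\be_1-\be_j$. The minimal
generators of a Stanley--Reisner ideal are the minimal non-faces, so
Theorem~\ref{thm:GB} implies the following.

\begin{theorem}\label{thm:triangulation}
  Every $3\times3$ transportation polytope other than $B_3$ has a
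  quadratic triangulation.
\end{theorem}

\section{Quadratic Gr\"obner Bases}\label{sec:GB}

Assume \eqref{eq:r1}. Define two linear functionals on $\Z^3$ by
\[
  \lambda(\bu)=(1,2,3)\cdot\bu ,\qquad \mu(\bv)=(2,1,3)\cdot\bv ,
\]
and give the lattice point $A=[\bu,\bv]$ the two weights
\[
  Q(A)=\|\bu\|^2+\|\bv\|^2 ,\qquad W(A)=-\lambda(\bu)\,\mu(\bv).
\]
A weight of a monomial is the sum of the weights of its factors. We
compare monomials first by degree, then by $Q$, then by $W$, and break
the remaining ties with any fixed term order. We will show that, for this
term order, each fiber contains only one pairwise minimal monomial. The
weight $Q$ determines which second rows and which third rows occur in it,
and $W$ decides how they are paired.

\subsection{Hyperplane Subdivision}
The effect of $Q$ is to slice $\transport$ along the integer values of
the entries in the last two rows. Here is the algebraic form of this
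statement.

\begin{lemma}\label{lem:round}
  If $x_Ax_B$ is the smallest monomial in its fiber, then $A$ and $B$
  differ by at most $1$ in each entry of the last two rows. Every square
  $x_A^2$ is the smallest monomial in its fiber.
\end{lemma}

\begin{proof}
  By the parallelogram law,
  \begin{equation}\label{eq:parallelogram}
    2\bigl(Q(A)+Q(B)\bigr)
    =\sum_{i=2}^3\sum_{j=1}^3
     \bigl((a_{ij}+b_{ij})^2+(a_{ij}-b_{ij})^2\bigr).
  \end{equation}
  The sums $a_{ij}+b_{ij}$ are constant on a fiber, and the last two rows
  determine a lattice point. This gives the claim about squares.

  Regard the positions of the odd entries of $A+B$ as edges between rows
  and columns. The row and column sums of $A+B$ are even, so this
  bipartite graph is an edge-disjoint union of even cycles. Along each
  cycle, round the entries of $(A+B)/2$ alternately up and down. The
  result is a lattice point $A'$ of $\transport$, and the opposite
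  rounding gives a lattice point $B'$ with $A'+B'=A+B$. Each
  $|a'_{ij}-b'_{ij}|$ is $0$ or $1$ and has the parity of
  $|a_{ij}-b_{ij}|$. If $|a_{ij}-b_{ij}|\ge2$ somewhere in the last two
  rows, then $Q(A')+Q(B')<Q(A)+Q(B)$ by \eqref{eq:parallelogram}.
\end{proof}

\begin{lemma}\label{lem:rows}
  Let $x_{A_1}\cdots x_{A_n}$ be pairwise minimal, $n\ge1$. There are
  $\bp\in\Z^3$ and $\sigma\in\{\pm1\}$ such that the second row of every
  $A_i$ is one of
  \[
    \bp+\sigma\be_1,\qquad \bp+\sigma\be_2,\qquad \bp+\sigma\be_3 .
  \]
  Moreover, $\bp$, $\sigma$ and the multiplicities of these three rows
  depend only on the fiber. The same holds for the third rows, with some
  $\bq\in\Z^3$ and $\tau\in\{\pm1\}$.
\end{lemma}

\begin{proof}
  Let $\bar\bu$ be the average of the second rows, which depends only on
  the fiber. Let $\bff=\lfloor\bar\bu\rfloor$, rounded coordinatewise. By
  Lemma~\ref{lem:round}, each second row is $\bff$ plus a $0/1$-vector.
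  The number of ones in that vector is the sum of the three fractional
  parts of $\bar\bu$, so it is $0$, $1$ or $2$, and it is the same for
  all $A_i$. Accordingly, take $(\bp,\sigma)$ to be $(\bff-\be_1,1)$,
  $(\bff,1)$ or $(\bff+(1,1,1),-1)$. The multiplicity of
  $\bp+\sigma\be_k$ is the $k$th coordinate of $n\sigma(\bar\bu-\bp)$.
  The argument for the third rows is identical.
\end{proof}

\subsection{Triangulating the Cells}
Fix $\bp,\sigma,\bq,\tau$ as in Lemma~\ref{lem:rows}. Number the three
vectors $\bp+\sigma\be_a$ as $\bu_1,\bu_2,\bu_3$, and the three vectors
$\bq+\tau\be_b$ as $\bv_1,\bv_2,\bv_3$, in such a way that
\[
  \lambda(\bu_1)<\lambda(\bu_2)<\lambda(\bu_3),\qquad
  \mu(\bv_1)<\mu(\bv_2)<\mu(\bv_3).
\]
Call $ij$ an \emph{edge} if $[\bu_i,\bv_j]\in\transport$, and a
\emph{gap} otherwise. The edges form a subgraph $G$ of $K_{3,3}$. We
write $x_{ij}$ for the variable of the edge $ij$, and we identify a
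perfect matching of $G$ with the product of its three variables.

\begin{lemma}\label{lem:matchings}
  The graph $G$ does not have two disjoint perfect matchings that are
  both pairwise minimal.
\end{lemma}

\begin{proof}
  Suppose that it does.

  \smallskip\noindent
  \emph{Step 1: the gaps form a proper subset of $\{12,21,33\}$.}
  All the $\bu_i$ and $\bv_j$ are rows of lattice points of $\transport$.
  Hence $\bp+\sigma\be_a$ and $\bq+\tau\be_b$ form an edge if and only if
  \begin{equation}\label{eq:edge}
    \sigma\be_a+\tau\be_b\ \le\ \bd:=\bc-\bp-\bq .
  \end{equation}
  Fix a coordinate $k$. One of the two matchings avoids the pair with
  $a=b=k$. On its three edges, the $k$th coordinate of the left side of
  \eqref{eq:edge} takes the values $\sigma$, $\tau$ and $0$. Therefore
  $d_k\ge\max(\sigma,\tau,0)$. So \eqref{eq:edge} can fail in coordinate
  $k$ only if $a=b=k$, $\sigma=\tau=1$ and $d_k=1$.

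  In particular, there are no gaps unless $\sigma=\tau=1$. In that case,
  by the choice of $\lambda$ and $\mu$, the three pairs with $a=b$ are
  $12$, $21$ and $33$. They are not all gaps, because by \eqref{eq:r1}
  \[
    d_1+d_2+d_3=s-(r_2-1)-(r_3-1)=r_1+2>3 .
  \]

  \smallskip\noindent
  \emph{Step 2: uncrossing.}
  Let $i<k$ and $j<l$. If $il$ and $kj$ belong to a pairwise minimal
  matching, then $ij$ or $kl$ is a gap. For otherwise $x_{il}x_{kj}$ and
  $x_{ij}x_{kl}$ would lie in the same fiber and have the same
  $Q$-weight, while the $W$-weight of the former would be larger by
  \[
    \bigl(\lambda(\bu_k)-\lambda(\bu_i)\bigr)
    \bigl(\mu(\bv_l)-\mu(\bv_j)\bigr)>0 .
  \]

  \smallskip\noindent
  \emph{Step 3: the contradiction.}
  One of the two matchings avoids $11$, so it contains $1l$ and $k1$ for
  some $k,l>1$. As $11$ is not a gap, $kl$ is one by Step~2. By Step~1,
  $kl=33$, and the matching is $\{13,22,31\}$. Now $23$ and $32$ are not
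  gaps. So Step~2, applied to $13,22$ and to $22,31$, shows that $12$ and
  $21$ are gaps as well. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
  Suppose that two different pairwise minimal monomials $m$ and $m'$ lie
  in the same fiber. After cancelling common factors, we may assume that
  they are coprime. By Lemma~\ref{lem:rows}, both are products of edges
  of the same graph $G$, and each vertex of $G$ is covered equally often
  by $m$ and by $m'$. Direct the edges of $m$ from the $\bu$'s to the
  $\bv$'s, and those of $m'$ the other way. Counted with multiplicity,
  in-degrees equal out-degrees, so there is a directed cycle. It
  alternates between $m$ and $m'$. Since these are coprime, it has length
  $4$ or $6$.

  A cycle of length $4$ gives degree two divisors of $m$ and of $m'$ that
  are different and lie in the same fiber. They cannot both be the
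  smallest. A cycle of length $6$ gives two disjoint perfect matchings of
  $G$ which divide $m$ and $m'$, and so are pairwise minimal. This is
  excluded by Lemma~\ref{lem:matchings}.

  Hence every fiber contains just one pairwise minimal monomial, and
  $\init(I_\transport)$ is generated in degree two. By
  Lemma~\ref{lem:round}, none of these generators is a square.
\end{proof}

As explained in the introduction, Corollary~\ref{cor:generation} and
Theorem~\ref{thm:triangulation} follow.

\section{Outlook}
The mismatch between $\lambda$ and $\mu$ matters. With $\mu=\lambda$, the
gaps in Step~1 would lie on the diagonal. For $2B_3$, the choice
$\bp=\be_1$, $\bq=\be_3$, $\sigma=\tau=1$ would produce the gaps $11$ and
$33$, and neither of the matchings $\{12,23,31\}$ and $\{13,21,32\}$
could be uncrossed.

Lemmas~\ref{lem:round} and~\ref{lem:rows} carry over to matrices with
three columns and any number of rows, if $Q$ is summed over all rows but
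the first. The graph $G$ then becomes a hypergraph, and we have no
substitute for Lemma~\ref{lem:matchings}. Corey and Payne \cite{CP} found
quadratic triangulations of two smooth reflexive transportation
polytopes, of sizes $3\times4$ and $3\times5$, by a computer search. It
would be interesting to know whether explicit weights like $Q$ and $W$
exist in those cases too.

\end{document}
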